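# Optimal shrinkage for multi-view data: the exact risk, attained without knowing the model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe several noisy low-rank matrices that share rows or columns in an arbitrary pattern. The ranks, the signal strengths and the correlations between views are unknown. We determine the smallest possible mean squared error, with its exact constant, for every view and for every total rank $r=o(n/\log^3n)$. One estimator attains it. The estimator maximizes an explicit concave function, which involves only the data and their dimensions, under a rank cap. It asymptotically coincides with the Bayes rule of an oracle who knows every signal strength and every correlation. For bounded rank, an algorithm with no tuning parameters attains the same error in time $n^{2+o(1)}$.

## 1. Introduction

Mergny and Zdeborová [1] computed the threshold and overlaps of partial least squares (PLS) for two spiked matrices with correlated factors. They showed that PLS and canonical correlation analysis both miss signals that can in principle be recovered. This leads to the basic question of multi-view estimation: *what is the least possible error, and which method attains it when the relations between the views are unknown?*

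For one matrix the answer is optimal singular value shrinkage [2, 3]. For several matrices, the best previous results are the following.

* **Two views of rank one.** Keup and Zdeborová [4] derived the threshold by message passing. Li [5] reached it by counting cycles, with known parameters. Du, Hu and Lepsveridze [6] gave parameter-free spectral methods for detection and weak recovery, with matching lower bounds.
* **Many symmetric views of rank one.** Yang, Sen and Lu [7] found the threshold and the overlaps of a spectral method that uses the true strengths and correlations.
* **Fixed rank and a known prior.** There are formulas for the mutual information [8, 9] and a state evolution for approximate message passing (AMP) [10]. Empirical Bayes AMP [11, 12] learns the prior but starts from separate PCAs. In [12], every component of every high-dimensional view must exceed its single-view threshold.
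* **Other regimes.** Sublinear rank is understood for a single matrix [13]. Minimax rates are known for shared subspaces [14]. Nuclear norms of concatenated views have been used as penalties [15].

We answer the question for any number of symmetric or rectangular views, any linking pattern, any correlation structure, and growing rank. We assume no eigenvalue separation and no distance from any threshold. To my knowledge, even for two views of rank one, no adaptive estimator was previously known to attain the optimal error over the whole phase diagram.

## 2. Model and results

Fix a finite graph with vertex set $\mathcal V$ and $L$ edges, allowing loops and parallel edges. A vertex $v$ is a set of $n_v$ samples or features, and an edge is a data matrix. Put $n=\sum_v n_v$ and $\mathbb R^n=\bigoplus_v\mathbb R^{n_v}$. Let $\nu_v=n_v/n$, and let $\nu$ be the block-diagonal matrix with blocks $\nu_vI$.

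Let $\mathbb S$ be the space of tuples $M=(M_e)$ of symmetric $n\times n$ matrices in which $M_e$, for $e=\{u,v\}$, vanishes outside the blocks $(u,v)$ and $(v,u)$. A rectangular view is thus stored together with its transpose.

We also regard $M$ as the $n\times Ln$ matrix $[M_1\cdots M_L]$. The inner product, the Frobenius norm $\|\cdot\|$, the operator norm, the nuclear norm $\|\cdot\|_*$ and the rank all refer to this matrix. The matrix
$$|M|=\Big(\sum_eM_e^2\Big)^{1/2}$$
is block-diagonal. The eigenvalues $\sigma_{v,1}(M)\ge\sigma_{v,2}(M)\ge\cdots$ of its block $v$ are the singular values of the $v$-th block row of $M$. We write $Z\cdot M=(ZM_eZ^\top)_e$.

We observe
$$Y=S+W,$$
where $W\in\mathbb S$ has density proportional to $e^{-n\|W\|^2/4}$. So rectangular views have independent $N(0,1/n)$ noise entries, and loops have GOE noise. The signal $S\in\mathbb S$ is deterministic and has rank $r$. Let $\Pi$ be the projection onto the range of $|S|$, with block ranks $r_v$, and let $\Pi^\perp=I-\Pi$.

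Our only assumptions are $\|S\|_{\rm op}\le K$ and $\min_v\nu_v\ge\nu_0>0$. Constants $C,c$ depend only on the graph, $K$ and $\nu_0$.

### The estimator

Define
$$F(M)=\langle Y,M\rangle-G(M),\qquad G(M)=\sum_{v,i}g_v\big(\sigma_{v,i}(M)\big),\qquad g_v(\sigma)=\int_0^\sigma\sqrt{x^2+4\nu_v}\,dx .$$
The function $F$ is concave. Let $\widehat S_k$ maximize it over $\{M\in\mathbb S:\operatorname{rank}M\le k\}$. We estimate the signal subspaces by
$$\widehat\Pi=2|\widehat S_k|\Big(|\widehat S_k|+\big(|\widehat S_k|^2+4\nu\big)^{1/2}\Big)^{-1}.$$

Let $\mathcal O=\prod_vO(n_v)$. We run every procedure after an independent Haar rotation from $\mathcal O$ and then rotate back. This makes tie-breaking equivariant, so risks are constant on each orbit $\mathcal O\cdot S$.

The function $F$ was found by maximizing a Thouless–Anderson–Palmer free energy over the unknown parameters. The proofs do not use this.

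### The risk

For block-diagonal $X$ put $T(X)=\sum_eS_eXS_e$. Let $Q$ be the largest block-diagonal solution with $0\preceq Q\preceq I$ of
$$Q=T(Q)\big(\nu+T(Q)\big)^{-1}.\tag{1}$$
It exists by Section 3. Equation (1) is the Gaussian-prior state evolution equation of [4, 10]. Define
$$b_e=\operatorname{tr}(QS_eQS_e),\qquad \mathcal R_e=\|S_e\|^2-b_e,\qquad\mathcal R=\sum_e\mathcal R_e .$$

**Theorem 1 (exact loss).** For $1\le r\le k\le n$ and $n\ge2$,
$$\mathbb E\,\Big|\,\|\widehat S_k-S\|^2-\mathcal R\,\Big|\le Ck\Big(\frac{k\log^3n}{n}\Big)^{1/32}.$$

Call $k\ge r$ *admissible* if the right side is $o(r)$. If $r=o(n/\log^3n)$, every $k\geq r$ with $k=O(r)$ is admissible. So is every $k$ with $r\le k\le n^{1/34}$.

**Theorem 2 (optimality).** Consider any sequence of signals with $1\le r=o(n/\log^3n)$.

(a) Draw the signal uniformly from the orbit $\mathcal O\cdot S$. Then, for every edge $e$,
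$$\mathbb E\big\|S_e-\mathbb E[S_e|Y]\big\|^2=\mathcal R_e+o(r),\qquad \mathbb E\big\|\Pi-\mathbb E[\Pi|Y]\big\|^2=r-\operatorname{tr}Q^2+o(r).$$

(b) For admissible $k$, the estimators $(\widehat S_k)_e$ and $\widehat\Pi$ have these same risks at the deterministic signal $S$. Under the prior in (a), $\mathbb E\|\widehat S_k-\mathbb E[S|Y]\|^2=o(r)$.

Knowing the orbit means knowing all singular values and all inner products between singular vectors. By (a), no estimator with this knowledge beats $\mathcal R_e$ uniformly on the orbit, up to $o(r)$. In particular, no equivariant estimator beats it at any signal.

**Theorem 3 (computation).** There is a randomized algorithm, whose only input is $Y$, that uses $n^{2+o(1)}$ arithmetic operations and returns $\widetilde S$ with
$$\mathbb E\,\big|\|\widetilde S-S\|^2-\mathcal R\big|\to0,$$
uniformly over signals with $1\le r\le\log\log n$. For these signals, Theorem 2(b) also holds with $\widetilde S$ in place of $\widehat S_k$.

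Finally, let
$$\kappa=\max_{X\ne0\text{ block-diagonal}}\frac{\operatorname{tr}X^\top T(X)}{\operatorname{tr}\nu X^\top X}.$$

**Corollary 4 (threshold).** We have $\mathcal R<\|S\|^2$ if and only if $\kappa>1$. Suppose $r$ is bounded, and test the zero signal against a uniform element of $\mathcal O\cdot S$. If $\liminf\kappa>1$, the test $F(\widetilde S)>(\log n)^{-1/2}$ has vanishing error probabilities. If $\limsup\kappa<1$, no test does.

### The usual multi-view setting

Take views $Y_l=S_l+Z_l\in\mathbb R^{n_0\times n_l}$, now scaled to have $N(0,1)$ noise. The estimator maximizes
$$2\sum_l\langle Y_l,M_l\rangle-\sum_i\int_0^{\sigma_i([M_1\cdots M_L])}\!\!\sqrt{x^2+4n_0}\,dx-\sum_{l,i}\int_0^{\sigma_i(M_l)}\!\!\sqrt{x^2+4n_l}\,dx$$
under the rank cap, and
$$\kappa^2=\Big\|\sum_l\frac{S_lS_l^\top\otimes S_lS_l^\top}{n_0n_l}\Big\|_{\rm op}.$$

For $L=1$ the estimator maps a singular value $y>\sqrt{n_0}+\sqrt{n_1}$ to $y^{-1}\sqrt{(y^2-n_0-n_1)^2-4n_0n_1}$. This is the Gavish–Donoho shrinker.

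For the rank-one model of [1], put $a=\lambda_x^2/\alpha_x$ and $b=\lambda_y^2/\alpha_y$. Then $\kappa>1$ means $\max(a,b)>1$ or $\rho^4ab>(1-a)(1-b)$, as in [4–6]. For rank-one loops, $\kappa$ is the threshold parameter of [7].

**Scope.** The noise is Gaussian with known variances, and the graph is fixed. Optimality is over orbits, so coordinate structure such as sparsity is not exploited. The algorithm's cost is exponential in $Lk^2$, and no efficient algorithm is claimed for large rank.

### Conventions for the proofs

For $q\in[0,1)$ put $d=\sqrt{1-q}$ and
$$s_v(q)=\frac{\sqrt{\nu_v}\,q}{d},\qquad \tau_v(q)=\sqrt{\nu_v}\,(d+d^{-1}),\qquad j(q)=\frac{q^2}{2(1-q)}+q+\log(1-q).$$
Substituting $d=e^{-\theta}$ gives $s_v=2\sqrt{\nu_v}\sinh\theta$ and $g_v(s_v)=\nu_v(\sinh2\theta+2\theta)$. Hence
$$\tau_v=g_v'(s_v)=s_v+2\sqrt{\nu_v}\,d,\qquad s_v\tau_v=s_v^2+2\nu_vq,$$
$$\max_{\sigma\ge0}\{\tau_v\sigma-g_v(\sigma)\}=s_v\tau_v-g_v(s_v)=\nu_v\,j(q).\tag{2}$$
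These functions act blockwise on block-diagonal matrices.

We use standard singular value inequalities and Gaussian concentration freely. We also use $\mathbb E\|W\|_{\rm op}^4\le C$, and Gordon's bound $\mathbb E\,\sigma_{\min}\ge\sqrt N-\sqrt p$ for an $N\times p$ standard Gaussian matrix with $N\ge p$ [16].

## 3. The fixed point

The map $N\mapsto T(N)(\nu+T(N))^{-1}$ preserves the semidefinite order. Its iterates from $I$ therefore decrease to a fixed point $Q$ that dominates all others. This $Q$ is supported on the range of $\Pi$, and $\|Q\|_{\rm op}\le K^2/(K^2+\nu_0)<1$.

Let $q_{v,1}\ge q_{v,2}\ge\cdots$ be the eigenvalues of block $v$ of $Q$. Put $s_{v,i}=s_v(q_{v,i})$ and $\tau_{v,i}=\tau_v(q_{v,i})$. Equation (1) says $T(Q)=\nu Q(I-Q)^{-1}$, so
$$QT(Q)=s(Q)^2,\qquad\sum_eb_e=\sum_{v,i}s_{v,i}^2 .\tag{3}$$
Put $J=\operatorname{tr}\nu j(Q)$.

**Lemma 5.**

(i) $Q$ maximizes
$$\mathcal J(N)=\tfrac12\operatorname{tr}NT(N)+\operatorname{tr}\nu\big(N+\log(I-N)\big)$$
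over block-diagonal $0\preceq N\prec I$, and $\mathcal J(Q)=J$.

(ii) $Q\ne0$ if and only if $\kappa>1$. If $\kappa-1$ is bounded below by a positive constant, so is $J$.

(iii) Replace one $S_e$ by $(1+t)S_e$, where $|t|\le\frac12$, and let $J_t$ be the new value of $J$. Then $|J_t-J-tb_e|\le C|t|^{4/3}r$.

*Proof.* (i) A maximizer $N$ exists, since $\mathcal J\to-\infty$ as $\|N\|_{\rm op}\to1$. The gradient $H=T(N)-\nu N(I-N)^{-1}$ satisfies $H\preceq0$ and $HN=0$. So $H$ equals its compression to $\ker N$. That is the compression of $T(N)\succeq0$, so $H=0$ and $N$ solves (1). At any solution of (1) we have $\mathcal J(N)=\operatorname{tr}\nu j(N)$. Since $j'(q)=q^2/(2(1-q)^2)\ge0$, this value is largest at $Q$.

(ii) If $Q\neq0$, then $\operatorname{tr}QT(Q)>\operatorname{tr}\nu Q^2$, so $\kappa>1$. For the converse, the singular value decomposition and Cauchy–Schwarz give
$$\big(\operatorname{tr}X^\top T(X)\big)^2\le\operatorname{tr}X_1T(X_1)\cdot\operatorname{tr}X_2T(X_2),$$
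where $X_1=(XX^\top)^{1/2}$ and $X_2=(X^\top X)^{1/2}$. So $\kappa$ is attained at some $N\succeq0$ with $\operatorname{tr}\nu N^2=1$. For $0<x\le c$ we get $J\ge\mathcal J(xN)\ge(\kappa-1)x^2/2-Cx^3$.

(iii) Let $Q_t$ be the new fixed point. By (i),
$$(t+t^2/2)\,b_e\le J_t-J\le(t+t^2/2)\operatorname{tr}(Q_tS_eQ_tS_e).$$
In particular $|J_t-J|\le C|t|r$. By monotonicity, $Q_t$ and $Q$ are comparable in the semidefinite order. Also $|j(x)-j(y)|\ge|x-y|^3/6$. So the cubes of the absolute differences of their ordered block eigenvalues sum to at most $C|t|r$. Hölder's inequality gives $\|Q_t-Q\|_*=|\operatorname{tr}(Q_t-Q)|\le C|t|^{1/3}r$. Insert this in the display. ∎

## 4. A deterministic inequality

Section 5 shows that the noise acts on low-rank tuples at most like $2\|\sqrt\nu\,\Pi^\perp M\|_*$. We first analyze $F$ with the noise replaced by this expression.

We use the following factorization. Given $M$, let $\Lambda=|M|$ and $B_e=\Lambda^{-1/2}M_e\Lambda^{-1/2}$, with inverses taken on the range of $\Lambda$. Since $M_e^2\preceq\Lambda^2$, we have $\pm M_e\preceq\Lambda$. Therefore
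$$M=\Lambda^{1/2}\cdot B,\qquad\|B_e\|_{\rm op}\le1,\qquad\sum_eB_e\Lambda B_e=\Lambda.\tag{4}$$

**Proposition 6.** For every $M\in\mathbb S$,
$$\langle S,M\rangle+2\|\sqrt\nu\,\Pi^\perp M\|_*\le\sum_{v,i}\tau_{v,i}\,\sigma_{v,i}(M).$$

The numbers $\tau_{v,i}$ are the multi-view analogues of outlier eigenvalues. For a single symmetric spike $\lambda>1$, the first one is $\lambda+1/\lambda$.

*Proof.* **Step 1.** Suppose symmetric matrices $A_e$ satisfy $\sum_eA_eXA_e\preceq X$ for some $X\succ0$. Write $A_w$ for the product along a word $w$. Iterating the hypothesis shows that $\sum_{|w|=m}\|A_w\|^2$ is bounded in $m$. By (4), the same holds for $B$. By Cauchy–Schwarz, the powers
$$\Big(\sum_eA_e\otimes B_e\Big)^m=\sum_{|w|=m}A_w\otimes B_w$$
are bounded. The matrix $\sum_eA_e\otimes B_e$ is symmetric, so its operator norm is at most 1.

**Step 2.** With $D=(I-Q)^{1/2}$, we claim that
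$$\langle S,M\rangle\le\operatorname{tr}\big(\sqrt\nu\,D^{-1}\Pi\Lambda\big).\tag{5}$$
For $\eta>0$, let $Q_\eta$ be the largest solution of (1) with $T(\cdot)+\eta\Pi$ in place of $T$. Put $D_\eta=(I-Q_\eta)^{1/2}$. On the range of $\Pi$ we have $Q_\eta\succ0$ and $T(Q_\eta)\preceq\nu Q_\eta D_\eta^{-2}$. So Step 1 applies on that range to
$$A_e=\nu^{-1/4}D_\eta^{1/2}S_eD_\eta^{1/2}\nu^{-1/4},\qquad X=\sqrt\nu\,Q_\eta D_\eta^{-1}.$$
With $Z=\nu^{1/4}D_\eta^{-1/2}\Pi\Lambda^{1/2}$ we obtain
$$\langle S,M\rangle=\sum_e\operatorname{tr}(Z^\top A_eZB_e)\le\|Z\|^2=\operatorname{tr}\big(\sqrt\nu\,D_\eta^{-1}\Pi\Lambda\big).$$
As $\eta\downarrow0$, $Q_\eta$ decreases to a solution of (1) that dominates $Q$, hence to $Q$. This proves (5).

**Step 3.** By duality there is a block-diagonal contraction $R=\Pi^\perp R$ with
$$2\|\sqrt\nu\,\Pi^\perp M\|_*=2\|\sqrt\nu\,\Pi^\perp\Lambda\|_*=\operatorname{tr}\sqrt\nu\,(R+R^\top)\Lambda .$$
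For $t>0$ we have $R+R^\top\preceq tI+t^{-1}RR^\top\preceq tI+t^{-1}\Pi^\perp$. Therefore
$$D^{-1}\Pi+R+R^\top\preceq(t+t^{-1})I+(D^{-1}-t^{-1}I)\Pi .$$
Take $t=\sqrt{1-q_{v,i}}$. In block $v$, the last term has at most $i-1$ positive eigenvalues. So the $i$-th eigenvalue of the left side in that block is at most $\tau_{v,i}/\sqrt{\nu_v}$. Now (5) and von Neumann's trace inequality finish the proof. ∎

Define the *deficit*
$$\gamma(M)=J-\Big(\langle S,M\rangle+2\|\sqrt\nu\,\Pi^\perp M\|_*-G(M)\Big).$$
Put $\delta_{v,i}=|\sigma_{v,i}(M)-s_{v,i}|$. By Proposition 6, (2), and the bound $g_v''(x)\ge c\min(x,1)$,
$$\gamma(M)\ge\sum_{v,i}\Big[g_v(\sigma_{v,i})-g_v(s_{v,i})-g_v'(s_{v,i})(\sigma_{v,i}-s_{v,i})\Big]\ge c\sum_{v,i}\min(\delta_{v,i}^2,\delta_{v,i}^3).\tag{6}$$
In particular $\gamma\ge0$. The next proposition shows that a small deficit determines the loss.

**Proposition 7.** Let $a\ge r$ and $0<\eta\le1$. Suppose a random $M\in\mathbb S$ satisfies $\mathbb E\|M\|_*\le Ca$ and $\mathbb E\gamma(M)\le C\eta a$. Then each of
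$$\sum_{v,i}\delta_{v,i}^2,\qquad\big|\langle S_e,M_e\rangle-b_e\big|,\qquad\big|\|M-S\|^2-\mathcal R\big|$$
has expectation at most $C'\eta^{1/4}a$.

*Proof.* We have $\sum\delta_{v,i}\le\|M\|_*+Cr$. So (6) and Cauchy–Schwarz give
$$\sum\delta_{v,i}^2\le C\gamma(M)+C\sqrt{(\|M\|_*+r)\gamma(M)},$$
which has expectation at most $C\eta^{1/2}a$. With (3), it follows that $\mathbb E\big|\|M\|^2-\sum_eb_e\big|\le C\eta^{1/4}a$.

Next, the deficit is also nonnegative for the perturbed signal of Lemma 5(iii), which has the same $\Pi$. This says
$$t\langle S_e,M_e\rangle\le J_t-J+\gamma(M)\le tb_e+C|t|^{4/3}r+\gamma(M).$$
Taking $t=\pm\eta^{3/4}/2$ gives the second bound. Expanding $\|M-S\|^2$ gives the third. ∎

## 5. The noise on low-rank tuples

Let $\Delta_k\ge0$ be the smallest number such that
$$\langle W,M\rangle\le2\|\sqrt\nu\,\Pi^\perp M\|_*+\Delta_k\sqrt k\,\|M\|\qquad\text{whenever }\operatorname{rank}M\le k.\tag{7}$$
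For such $M$,
$$\gamma(M)\le J-F(M)+\Delta_k\sqrt k\,\|M\|.\tag{8}$$

**Proposition 8.** For $k\ge\max(r,1)$ we have $\mathbb E\Delta_k^2\le C\varepsilon_k^2$, where $\varepsilon_k=(k\log^3n/n)^{1/8}$.

The proof uses the spectral inclusion theorem of Bandeira, Boedihardjo and van Handel [17], in the following integrated form. Let $X=A_0+\sum_i\xi_iA_i$, where the $A_i$ are symmetric $N\times N$ matrices and the $\xi_i$ are independent standard Gaussians. Put
$$\sigma^2=\Big\|\sum_{i\ge1}A_i^2\Big\|_{\rm op},\qquad w^2=\max_{\|H\|=1}\operatorname{Var}\langle X,H\rangle.$$
Then, for a free semicircular family $(\mathsf s_i)$ and a universal $C$,
$$\mathbb E\lambda_{\max}(X)\le\lambda_{\max}\Big(A_0\otimes1+\sum_iA_i\otimes\mathsf s_i\Big)+C\sqrt{\sigma w}\,(\log2N)^{3/4}.$$

Write $\mathsf s_i=\ell_i+\ell_i^*$ with $\ell_i^*\ell_j=\delta_{ij}$, and put $V=\sum_iA_i\otimes\ell_i$. For any $\mathcal D\succ0$ we have $V+V^*\preceq\mathcal D+V^*\mathcal D^{-1}V$. This is the easy half of Lehner's formula [18]. Hence, for $\mathcal W=\sum_i\xi_iA_i$,
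$$\mathbb E\lambda_{\max}\big(\mathcal W-\mathcal D-\mathbb E[\mathcal W\mathcal D^{-1}\mathcal W]\big)\le C\sqrt{\sigma w}\,(\log2N)^{3/4}.\tag{9}$$

*Proof of Proposition 8.* Since $\Delta_k\le\|W\|_{\rm op}$, we may assume $\varepsilon_k\le1$. The Gaussian Poincaré inequality gives $\operatorname{Var}\Delta_k\le2/n$. So it suffices to bound the mean.

**Step 1: the case $\Pi=0$.** Call the constant in this case $\Delta_k^\circ$. We show that $\mathbb E\Delta^\circ_k\le C\varepsilon_k^2$, with $C$ depending *only on the graph*.

Fix $M$ with $\|M\|=1$ and rank at most $k$, and factor it as in (4). Consider the space of block-diagonal $n\times n$ matrices $Z$ that vanish on $\ker\Lambda$. It has dimension at most $nk$. On it, define the symmetric operators
$$\mathcal WZ=\sum_eW_eZB_e,\qquad\mathcal DZ=\sqrt\nu\,Z.$$
Here $\sigma^2\le2L$ and $w^2\le(2/n)\sum_e\|B_e\|^2\le2Lk/n$. So the right side of (9) is at most $C\varepsilon_k^2$.

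For $e=\{u,v\}$, the matrix $\mathbb E[W_e\nu^{-1/2}W_e]$ equals $\sqrt{\nu_u}\,I$ on block $v$ and $\sqrt{\nu_v}\,I$ on block $u$. For a loop there is an additional term of size $1/(n\sqrt{\nu_v})\le n^{-1/2}$. So, up to $Ln^{-1/2}$ in norm, $\mathbb E[\mathcal W\mathcal D^{-1}\mathcal W]$ is the map $Z\mapsto Z\sum_eB_e\sqrt\nu B_e$.

For $O\in\mathcal O$, take $Z=O\Lambda^{1/2}$. Then $\langle Z,\mathcal WZ\rangle=\langle W,O\cdot M\rangle$ and $\|Z\|^2=\operatorname{tr}\Lambda\le\sqrt k$. By (4),
$$\langle Z,\mathcal DZ\rangle+\sum_e\operatorname{tr}(\Lambda B_e\sqrt\nu B_e)=2\operatorname{tr}\sqrt\nu\Lambda=2\|\sqrt\nu M\|_* .$$
Thus $f_M=\max_O\langle W,O\cdot M\rangle-2\|\sqrt\nu M\|_*$ satisfies $\mathbb Ef_M\le C\varepsilon_k^2\sqrt k$.

Every such $M$ can be rotated into the first $\min(k,n_v)$ coordinates of each block. These representatives lie in a space of dimension at most $Lk^2$, so they have a $1/n$-net of size at most $(3n)^{Lk^2}$. Each $f_M-\mathbb Ef_M$ is sub-Gaussian with variance proxy $2/n$. The expected maximum of their absolute values over the net is therefore at most $Ck\sqrt{\log n/n}\le C\varepsilon_k^2\sqrt k$. Passing from the net to all $M$ costs at most $C\sqrt k(1+\|W\|_{\rm op})/n$. This proves Step 1.

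**Step 2: inserting $\Pi^\perp$.** Let $r\ge1$. To each vertex $v$ with $r_v>0$, attach a new vertex of dimension $r_v$. Put on the new edge an independent $n_v\times r_v$ matrix $Z_v$ with $N(0,1/n)$ entries, and let $U_v$ be its polar factor.

By rotation invariance, the law of $\Delta_k$ depends on $\Pi$ only through the ranks $r_v$. We may therefore take the blocks of $\Pi$ to be $\Pi_v=U_vU_v^\top$.

Let $M$ have rank at most $k$ and $\|M\|^2=k$, and let $t\ge1$. Extend $M$ by placing $tU_v$ on the new edges. The extension has rank at most $3k$ and squared norm at most $3t^2k$. Apply Step 1 to the enlarged graph. Its total dimension is at most $2n$, and $W$ and $\sqrt\nu$ rescale by the same factor. Writing $M_{(v)}$ for block row $v$, we get
$$\langle W,M\rangle+2t\sum_v\|Z_v\|_*\le2\sum_v\sqrt{\nu_v}\,\big\|[M_{(v)},tU_v]\big\|_*+2tr\sqrt{r/n}+Ctk\Delta_{3k}^\circ .$$
Splitting the rows according to $\Pi_v$ gives
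$$\big\|[M_{(v)},tU_v]\big\|_*\le\|\Pi_v^\perp M_{(v)}\|_*+\operatorname{tr}\big(t^2I+U_v^\top M_{(v)}M_{(v)}^\top U_v\big)^{1/2}\le\|\Pi_v^\perp M_{(v)}\|_*+tr_v+\frac{\|M_{(v)}\|^2}{2t}.$$

The supremum of $\langle W,M\rangle-2\|\sqrt\nu\,\Pi^\perp M\|_*$ over these $M$ is nonnegative, as one sees by taking $\pm M$ supported on $\Pi$. So it equals $k\Delta_k$. Gordon's bound gives $\mathbb E\|Z_v\|_*\ge r_v(\sqrt{\nu_v}-\sqrt{r/n})$. Altogether, $\mathbb E\Delta_k\le1/t+Ct\varepsilon_k^2$. Take $t=1/\varepsilon_k$. ∎

## 6. A matching construction, and proof of Theorem 1

**Proposition 9.** $\mathbb E\max_{\operatorname{rank}M\le r}F(M)\ge J-Cr(r/n)^{1/6}$.

*Proof.* Since $F(0)=0$ and $J\le Cr$, we may assume that $r/n$ is small. Write $S=U\cdot A$, where $U$ is a block-diagonal $n\times r$ isometry. In this proof we regard $Q$, $\nu$ and $D=(I-Q)^{1/2}$ as $r\times r$ matrices, and $T(X)=\sum_eA_eXA_e$. Put $m=\lceil\sqrt{n/r}\,\rceil$.

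**Step 1: a series for $Q$.** Let $\mathcal L(X)=\nu^{-1}D^2T(X)D^2$ and $\Gamma_t=\mathcal L^t(Q^2)$. By (1), $\mathcal L(Q)=Q-Q^2$. So $\mathcal L^t(Q)$ decreases in $t$, and
$$\sum_{t<m}\Gamma_t=Q-\mathcal L^m(Q).$$
The map $\mathcal L$ is self-adjoint for the form $(X,X')=\operatorname{tr}(\nu D^{-2}XD^{-2}X')$. This form is nonnegative on pairs of positive semidefinite matrices. Hence
$$m\,(Q^2,\mathcal L^mQ)\le\sum_{t<m}(Q^2,\mathcal L^tQ)=\sum_{t<m}(\Gamma_t,Q)\le(Q,Q)\le Cr.$$
In an eigenbasis of $Q$, the diagonal entries $x_i$ of $\mathcal L^m(Q)$ satisfy $0\le x_i\le q_i$. So $\sum x_i^3\le\sum q_i^2x_i\le Cr/m$, and Hölder's inequality gives
$$\operatorname{tr}\mathcal L^m(Q)\le Crm^{-1/3}.\tag{10}$$

**Step 2: the construction.** We use iterated Gaussian conditioning, as in [19]. We build mutually orthogonal block-diagonal $n\times r$ isometries $\Theta_0,\dots,\Theta_m$, and matrices $V_t=\Theta_tH_t$ with $H_t$ deterministic and $H_t^\top H_t=\Gamma_t$. Start with $\Theta_0=U$ and $H_0=Q$.

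The matrix $\Theta_t$ will be determined by the products $W_e\Theta_{t'}$ with $t'<t$, together with auxiliary randomness. These products are adaptive linear measurements of an isotropic Gaussian vector. Given them, the compression of $W$ to the orthogonal complement of $\Theta_0,\dots,\Theta_{t-1}$ is distributed as the compression of a fresh copy.

Let $E_t$ be the projection onto the orthogonal complement of $\Theta_0,\dots,\Theta_t$. It follows that
$$Z_t:=E_t\sum_eW_eV_tA_e=\Xi_t\,T(\Gamma_t)^{1/2}.$$
Here $\Xi_t$ is block-diagonal. Conditionally on the past, and in an orthonormal basis of the range of $E_t$, its block $v$ is an $(n_v-(t+1)r_v)\times r_v$ matrix with independent $N(0,1/n)$ entries. If $T(\Gamma_t)$ is singular, we complete $\Xi_t$ with auxiliary Gaussians.

Let $\Theta_{t+1}$ be the polar factor of $\Xi_t$, and let $H_{t+1}=\nu^{-1/2}T(\Gamma_t)^{1/2}D^2$. Finally set $V=\sum_{t\le m}V_t$ and $M=V\cdot A$. This $M$ has rank at most $r$.

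**Step 3: the value of $F(M)$.** We have $U^\top V=Q$ and $V^\top V\preceq Q$. By (3), $\langle S,M\rangle=\sum s_{v,i}^2$.

Next, $|M|^2=VT(V^\top V)V^\top\preceq VT(Q)V^\top$. In each block, the nonzero eigenvalues of the last matrix are those of $T(Q)^{1/2}V^\top V\,T(Q)^{1/2}\preceq s(Q)^2$. Hence $G(M)\le\sum g_v(s_{v,i})$.

Finally,
$$\langle W,M\rangle=\sum_{t,t'}\sum_e\operatorname{tr}(V_{t'}^\top W_eV_tA_e),$$
and the summand is symmetric in $t,t'$. The terms with $t=t'$ have mean zero. For $t'>t$ the term equals $\operatorname{tr}V_{t'}^\top Z_t$, which vanishes unless $t'=t+1$. By Gordon's bound,
$$\mathbb E\operatorname{tr}V_{t+1}^\top Z_t=\mathbb E\operatorname{tr}\Big(\nu^{-1/2}(\Xi_t^\top\Xi_t)^{1/2}\,T(\Gamma_t)^{1/2}D^2T(\Gamma_t)^{1/2}\Big)\ge\big(1-C\sqrt{r/n}\big)\operatorname{tr}D^2T(\Gamma_t).$$
Sum over $t<m$, and use (10) and $D^2T(Q)=\nu Q$. This gives $\mathbb E\langle W,M\rangle\ge2\operatorname{tr}\nu Q-Cr(r/n)^{1/6}$. By (2),
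$$\sum_{v,i}\big(s_{v,i}^2+2\nu_vq_{v,i}-g_v(s_{v,i})\big)=J,$$
which completes the proof. ∎

**Proof of Theorem 1.** We have $F(\widehat S_k)\ge0$ and $G(M)\ge\|M\|^2/2$. Therefore
$$\|\widehat S_k\|\le2\sqrt k\,\|Y\|_{\rm op},\qquad\|\widehat S_k\|_*\le2k\|Y\|_{\rm op}.\tag{11}$$
This settles the case $\varepsilon_k>1$. Otherwise, (8) and Propositions 8 and 9 give $\mathbb E\gamma(\widehat S_k)\le C\varepsilon_kk$. Apply Proposition 7 with $a=k$ and $\eta=\varepsilon_k$. ∎

## 7. Proof of Theorem 2

Now let $S$ be uniform on its orbit. The numbers $J$, $b_e$ and $s_{v,i}$ are constant on the orbit, so the preceding results still apply. Put
$$\overline S=\mathbb E[S|Y],\qquad P=\mathbb E[\Pi|Y].$$
We show that a truncation of the posterior mean $\overline S$ nearly maximizes $F$. Proposition 7 then determines its risk.

Fix $\alpha\in(0,\frac12)$. The estimates below hold once $n$ is large enough in terms of $\alpha$, with constants independent of $\alpha$. A superscript $+$ denotes the pseudoinverse.

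**Step 1: integration by parts.** Let $H$ be a block-diagonal projection that depends only on $Y$. We claim that
$$\sum_e\mathbb E\big[\operatorname{tr}(Y_e\Pi^\perp HS_e)\,\big|\,Y\big]=\operatorname{tr}\nu HP-\sum_v\frac{r_v}n\operatorname{tr}H_v.\tag{12}$$

The posterior density with respect to Haar measure is proportional to $e^{n\langle Y,S\rangle/2}$. Let $(\Omega_a)$ be an orthonormal basis of the block-diagonal skew-symmetric matrices. The derivative of $\langle\Omega_a,[H,\Pi]\rangle e^{n\langle Y,S\rangle/2}$ along the rotation $e^{t\Omega_a}$ has Haar integral zero. Summing over $a$ gives
$$\mathbb E\Big[\sum_a\big\langle\Omega_a,[H,[\Omega_a,\Pi]]\big\rangle+\frac n2\sum_e\operatorname{tr}\big(Y_e\,[[H,\Pi],S_e]\big)\,\Big|\,Y\Big]=0 .$$
Within one block, $\sum_a\Omega_aX\Omega_a=\frac12(X^\top-(\operatorname{tr}X)I)$. So the first sum equals $\sum_v(r_v\operatorname{tr}H_v-n_v\operatorname{tr}H_v\Pi_v)$. Since $[H,\Pi]S_e=\Pi^\perp HS_e$, the second term equals $n\sum_e\operatorname{tr}(Y_e\Pi^\perp HS_e)$. This proves (12).

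**Step 2: truncation.** Since $\operatorname{tr}P=r$, there is a $\delta\in\{\alpha^{2i}:1\le i\le\lceil\alpha^{-2}\rceil\}$ with
$$\mathbb E\operatorname{tr}\big(P\,\mathbf 1\{\delta\le P<\delta/\alpha^2\}\big)\le\alpha^2r.$$
Take $H=\mathbf 1\{P\ge\delta\}$, which has rank at most $r/\delta$. Put $M=H\cdot\overline S$ and $P_1=HP$. Then $\|M\|_{\rm op}\le K$ and $\|M\|_*\le Kr$.

The matrix
$$\mathbb E\left[\begin{pmatrix}\Pi&S_e\\S_e&S_e^2\end{pmatrix}\,\middle|\,Y\right]$$
is positive semidefinite. So the range of $\overline S_e$ lies in that of $P$, and
$$\overline S_eP^+\overline S_e\preceq\mathbb E[S_e^2|Y].\tag{13}$$
In particular $\|(I-H)\overline S_e\|^2\le\delta\|S_e\|^2$, and so $\|\overline S-M\|^2\le C\alpha^2r$.

Split $H=H'+H''$, where $H'=\mathbf 1\{P\ge\delta/\alpha^2\}$ has rank at most $\alpha^2r/\delta$. Then
$$\|H'\overline S_e(I-H)\|_*\le\sqrt{\alpha^2r/\delta}\,\sqrt{C\delta r}\le C\alpha r,$$
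$$\|H''\overline S_e\|_*\le\mathbb E\big[\|H''\Pi\|\,\|S_e\|\,\big|\,Y\big]\le C\sqrt{r\operatorname{tr}H''P}.$$
Hence $\mathbb E\sum_e\operatorname{tr}(Y_eH\overline S_e)=\mathbb E\langle Y,M\rangle+O(\alpha r)$.

Also $\operatorname{tr}(Y_e\Pi HS_e)=\operatorname{tr}(HS_e^2)+\operatorname{tr}(S_e\Pi W_e\Pi H)$, and $\mathbb E\|\Pi W_e\Pi\|^2\le Cr^2/n$. So the last trace has expectation $o(r)$. By (13),
$$\sum_e\mathbb E[\operatorname{tr}HS_e^2|Y]\ge\operatorname{tr}P_1^+|M|^2.$$
The last term of (12) is at most $r^2/(\delta n)=o(r)$. Substituting these facts into (12) gives
$$\mathbb E\big[\operatorname{tr}\nu P_1+\operatorname{tr}P_1^+|M|^2-\langle Y,M\rangle\big]\le C\alpha r.\tag{14}$$

**Step 3: averaging the noise bound.** Let $\mathcal K$ be the linear span of $M$ and $\widehat S_r$. Its elements have rank at most $k'=\lceil r/\delta\rceil+r$, and $\varepsilon_{k'}\to0$.

Average (7) over the posterior. The function $N\mapsto\operatorname{tr}(X^\top\nu NX)^{1/2}$ is concave and increasing on block-diagonal $N\succeq0$, and $\mathbb E[\Pi^\perp|Y]\preceq I-P_1$. So for all $X\in\mathcal K$,
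$$\langle Y-M,X\rangle\le2\big\|\sqrt\nu\,(I-P_1)^{1/2}X\big\|_*+\beta\|X\|,\tag{15}$$
where $\beta=\|\overline S-M\|+\sqrt{k'}\,\mathbb E[\Delta_{k'}|Y]$. By Proposition 8, $\mathbb E\beta^2\le C\alpha^2r$.

**Step 4: few eigenvalues of $P$ are near 1.** Choose an eigenbasis of $P_1$ adapted to the blocks. Let $p_i$ be the nonzero eigenvalues, $\nu_i$ the corresponding values of $\nu$, and $\mu_i\le K$ the norms of the corresponding rows of $M$. Take $X=M$ in (15), bound the nuclear norm by the sum of the row norms, and use (14). This gives
$$\mathbb E\sum_i\Big(\sqrt{\nu_ip_i}-\mu_i\sqrt{(1-p_i)/p_i}\Big)^2\le C\alpha r.$$
There is a constant $p_*\in(\frac12,1)$ such that every term with $p_i>p_*$ is at least $\nu_0/4$. The expected number of such terms is therefore at most $C\alpha r$.

Put $P_2=\min(P_1,p_*)$, in the sense of functional calculus. Then (14) and (15) remain true with $P_2$ in place of $P_1$. Moreover $\mathbb E\|P-P_2\|^2\le C\alpha r$.

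**Step 5: completing the square.** In this step put $D=(I-P_2)^{1/2}$, which has a bounded inverse. By the Hahn–Banach theorem, a linear functional dominated by a sum of two seminorms is a sum of two functionals, each dominated by one of them. So (15) gives an $n\times Ln$ matrix $R$ with $\|R\|_{\rm op}\le1$ and
$$\big|\langle Y-M,X\rangle-2\langle\sqrt\nu DR,X\rangle\big|\le\beta\|X\|\qquad(X\in\mathcal K).\tag{16}$$

Let
$$\omega=\operatorname{tr}\nu P_2+\operatorname{tr}P_2^+|M|^2-\langle Y,M\rangle+\beta\|M\|.$$
By (14), $\mathbb E\omega\le C\alpha r$. Taking $X=M$ in (16) gives
$$\begin{aligned}\omega&\ge\operatorname{tr}\nu P_2+\operatorname{tr}(P_2^+-H)|M|^2-2\langle\sqrt\nu DR,M\rangle\\&=\big\|(\nu P_2)^{1/2}R-(P_2^+)^{1/2}DM\big\|^2+\operatorname{tr}\nu P_2(I-RR^\top).\end{aligned}\tag{17}$$
Both terms on the last line are nonnegative.

Put $N=s(P_2)R$. Then $N-M$ equals $P_2^{1/2}D^{-1}$ times the matrix inside the norm in (17). Since $\operatorname{tr}P_2\le r$,
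$$\|M-N\|\le C\sqrt\omega,\qquad\|M-N\|_*\le C\sqrt{r\omega}.\tag{18}$$
Since $\tau(P_2)=s(P_2)+2\sqrt\nu D$, inequality (16) becomes
$$\big|\langle Y,X\rangle-\langle\tau(P_2)R,X\rangle\big|\le(\beta+C\sqrt\omega)\|X\|\qquad(X\in\mathcal K).\tag{19}$$

**Step 6: $M$ nearly maximizes $F$.** By von Neumann's inequality in each block row and (2), every $X\in\mathbb S$ satisfies
$$\langle\tau(P_2)R,X\rangle-G(X)\le\operatorname{tr}\nu j(P_2).$$

The choice $X=M$ nearly attains this bound. Indeed, $\tau(P_2)s(P_2)\preceq C\nu P_2$, so (17) and (18) give
$$\langle\tau(P_2)R,M\rangle\ge\operatorname{tr}\tau(P_2)s(P_2)-C\omega-C\sqrt{r\omega}.$$
In each block row, the ordered singular values of $N$ are at most the ordered eigenvalues of $s(P_2)$. The functions $g_v$ are increasing and Lipschitz on bounded sets. So Mirsky's inequality and (18) give
$$G(M)\le\operatorname{tr}g(s(P_2))+C\sqrt{r\omega}.$$
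By (2),
$$\langle\tau(P_2)R,M\rangle-G(M)\ge\operatorname{tr}\nu j(P_2)-C\omega-C\sqrt{r\omega}.$$

Now apply (19) to $X=M$ and to $X=\widehat S_r$, and use (11). We obtain
$$\mathbb EF(M)\ge\mathbb EF(\widehat S_r)-C\sqrt\alpha\,r.$$
By (8) and Propositions 8 and 9, $\mathbb E\gamma(M)\le C\sqrt\alpha\,r$.

**Step 7: conclusion.** Proposition 7 with $a=r$ and $\eta=\sqrt\alpha$ gives
$$\mathbb E\|\overline S_e\|^2=\mathbb E\langle S_e,\overline S_e\rangle=b_e+O(\alpha^{1/8}r).$$
Letting $\alpha\to0$ proves the first formula in (a).

For the second formula, (17) and (18) give $\big\||M|^2-s(P_2)^2\big\|_*\le C\omega+C\sqrt{r\omega}$. The Powers–Størmer inequality $\|A-B\|^2\le\|A^2-B^2\|_*$, valid for $A,B\succeq0$, then gives
$$\mathbb E\big\||M|-s(P_2)\big\|^2\le C\sqrt\alpha\,r.$$
The inverse function $s_v^{-1}(\sigma)=2\sigma/(\sigma+\sqrt{\sigma^2+4\nu_v})$ is Lipschitz. Lipschitz functions of symmetric matrices, and the map $X\mapsto|X|$, are Lipschitz in Frobenius norm. So $s^{-1}(|M|)$ and $s^{-1}(|\overline S|)$ are both within $C\sqrt\alpha\,r$ of $P$ in mean square. By the first bound of Proposition 7, $\mathbb E\|s^{-1}(|M|)\|^2=\operatorname{tr}Q^2+O(\alpha^{1/16}r)$. Letting $\alpha\to0$, we get
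$$\mathbb E\big\|s^{-1}(|\overline S|)-P\big\|^2=o(r),\qquad\mathbb E\|P\|^2=\operatorname{tr}Q^2+o(r).\tag{20}$$
Since $\mathbb E\|\Pi-P\|^2=r-\mathbb E\|P\|^2$, part (a) follows.

For (b), Theorem 1 and part (a) give
$$\mathbb E\|\widehat S_k-\overline S\|^2=\mathbb E\|\widehat S_k-S\|^2-\mathbb E\|\overline S-S\|^2=o(r).$$
Since $\widehat\Pi=s^{-1}(|\widehat S_k|)$, (20) gives $\mathbb E\|\widehat\Pi-P\|^2=o(r)$. So both estimators have the risks in (a) on average over the orbit. Their risks are constant on the orbit, which proves (b). ∎

## 8. The algorithm and the threshold

**Proof of Theorem 3.** Put $k=\lceil\log\log n\rceil$ and $m=\lceil\log n\rceil$. Write
$$G=\|\cdot\|_\diamond+\varphi,\qquad\|M\|_\diamond=2\|\sqrt\nu M\|_*.$$
The function $g_v(\sigma)-2\sqrt{\nu_v}\,\sigma$ has derivative zero at 0 and second derivative in $[0,1]$. So both $\varphi$ and $\|\cdot\|^2/2-\varphi$ are convex. Hence $\nabla\varphi$ is 1-Lipschitz, and $\nabla\varphi(0)=0$.

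Choose $\varrho$ between $4k(1+\|Y\|_{\rm op})$ and twice that number. By (11), $\|\widehat S_k\|_\diamond\le\varrho$.

*A linear subproblem.* Let $B$ be a tuple on the same graph with all vertex dimensions equal to $k$. Let $Z$ be block-diagonal with blocks of size $n_v\times k$. Put $\Sigma_B=\sqrt\nu+\sum_eB_e\sqrt\nu B_e$, where $\nu$ keeps its block values $\nu_v$. We have the factorization
$$\sqrt\nu\,(Z\cdot B)=(\nu^{1/4}Z)\,\big(\nu^{1/4}[B_1Z^\top\cdots B_LZ^\top]\big).$$
The inequality $2\|XX'\|_*\le\|X\|^2+\|X'\|^2$ then gives $\|Z\cdot B\|_\diamond\le\operatorname{tr}Z\Sigma_BZ^\top$. By (4), every $M$ of rank at most $k$ has such a representation with equality and with $\|B_e\|_{\rm op}\le1$.

For $X\in\mathbb S$ define
$$\lambda(B)=\max_{Z\ne0}\frac{\langle X,Z\cdot B\rangle}{\operatorname{tr}Z\Sigma_BZ^\top}.$$
This is the top eigenvalue of a symmetric operator of dimension $kn$. Since $\Sigma_B\succeq\sqrt{\nu_0}\,I$, it is Lipschitz in $B$ for the operator norm, with constant $C\|X\|_{\rm op}$, on the set where all $\|B_e\|_{\rm op}\le2$.

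Search over the $B$ in this set whose entries lie in $(km)^{-1}\mathbb Z$. Solve each eigenvalue problem to accuracy $C\|X\|_{\rm op}/m$. This yields $A\in\mathbb S$, of rank at most $|\mathcal V|k$ and with $\|A\|_\diamond\le1$, such that
$$\langle X,A\rangle\ge\max_{M\neq0,\ \operatorname{rank}M\le k}\frac{\langle X,M\rangle}{\|M\|_\diamond}-\frac{C\|X\|_{\rm op}}m .$$

*The iteration.* We use the conditional gradient method [20], starting from $M^0=0$. For $t=0,\dots,m-1$:

1. Compute $A$ as above for $X=Y-\nabla\varphi(M^t)$.
2. Set $A^t=\varrho A$ if $\langle X,A\rangle>1$, and $A^t=0$ otherwise.
3. Set $M^{t+1}=(1-\theta_t)M^t+\theta_tA^t$, where $\theta_t=2/(t+2)$.

Return $\widetilde S=M^m$.

All iterates satisfy $\|M^t\|_\diamond\le\varrho$, so $\|X\|_{\rm op}\le C\varrho$. By construction,
$$\langle X,A^t\rangle-\|A^t\|_\diamond\ge\langle X,\widehat S_k\rangle-\|\widehat S_k\|_\diamond-C\varrho^2/m .$$
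Put $u_t=F(\widehat S_k)-F(M^t)$. Convexity of $\varphi$ gives
$$u_t\le\langle X,\widehat S_k-M^t\rangle-\|\widehat S_k\|_\diamond+\|M^t\|_\diamond.$$
Smoothness of $\varphi$ and convexity of the norm then give
$$u_{t+1}\le(1-\theta_t)u_t+C\varrho^2(\theta_t/m+\theta_t^2).$$
By induction, $u_m\le C\varrho^2/m$.

*Accuracy.* The output has rank at most $k'=|\mathcal V|km$, which is polylogarithmic in $n$. Also $\mathbb E\|\widetilde S\|_*^2\le Ck^2$. By (8) and Propositions 8 and 9,
$$\mathbb E\gamma(\widetilde S)\le Ck^2/m+Cr(r/n)^{1/6}+C\varepsilon_{k'}\sqrt{k'}\,k\le Ck^2/m .$$
Proposition 7, with $a=k$ and $\eta=k/m$, bounds the error in the loss by $Ck(k/m)^{1/4}\to0$. The proof of Theorem 2(b) now applies unchanged.

*Cost.* There are at most $m(Ckm)^{Lk^2}=n^{o(1)}$ eigenvalue problems. The shifted power method with a random start solves each one to the required accuracy in polylogarithmically many steps, with failure probability at most $n^{-10}$ and with no gap assumption [21]. It also supplies $\varrho$. Each step costs $n^{2+o(1)}$ operations, and so does evaluating $\nabla\varphi$ at a tuple of polylogarithmic rank. The bound $\|M^t\|_\diamond\le8k(1+\|Y\|_{\rm op})$ holds even after a failure, so failures contribute negligibly to the expectations. ∎

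**Proof of Corollary 4.** The first claim follows from (3) and Lemma 5(ii).

For the test, (6) and (8) give $F(\widetilde S)\le J+\Delta_{k'}\sqrt{k'}\,\|\widetilde S\|$. The last term has mean $O(n^{-c})$. This also holds for $S=0$, where $J=0$, so the probability of a false alarm tends to zero. Under the alternative we also have $\mathbb EF(\widetilde S)\ge J-o(1)$. Hence $F(\widetilde S)-J\to0$ in probability. If $\liminf\kappa>1$, then $J$ is bounded away from zero by Lemma 5(ii), so the test succeeds.

For $\limsup\kappa<1$ we use the standard second moment argument, as in [22]. Under the null, the likelihood ratio has second moment $\mathbb E\,e^{n\langle S,S'\rangle/2}$, where $S=U\cdot A$ and $S'=U'\cdot A$ are independent uniform elements of the orbit. With $X=U^\top U'$, the definition of $\kappa$ gives
$$n\langle S,S'\rangle\le\kappa\sum_vn_v\|X_v\|^2.$$
The $X_v$ are independent $r_v\times r_v$ corners of Haar orthogonal matrices. For bounded $r$, the density of $X_v$ on the set of contractions is at most
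$$C_r\,n_v^{r_v^2/2}\det(I-X_v^\top X_v)^{(n_v-2r_v-1)/2}\le C_r\,n_v^{r_v^2/2}\,e^{-(n_v-2r_v-1)\|X_v\|^2/2}.$$
So the second moment is bounded. The alternative is then contiguous to the null, and no test has vanishing error probabilities. ∎
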